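# Reachability networks with few and many counters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_t(n)$ be the least length of a sequence of transpositions in $S_n$ whose subsequences can send $(1,\dots,t)$ to every $t$-tuple of distinct points. Groenland, Johnston, Radcliffe and Scott proved that $R_2(n)=\lceil 3n/2\rceil-2$, and that $R_t(n)\le(2+o(1))n$ for fixed $t$. We determine $R_t(n)$ asymptotically for all $t=t(n)$ outside two windows, at $t=\Theta(\log n)$ and $t=\Theta(n/\log n)$. Between the windows the answer is $5n/2$, and above them it is $2n+t\log_2t$. For every fixed even $t$ we determine $R_t(n)$ up to an additive constant. For fixed odd $t\ge3$ there is a second term of polynomial size; for example, $R_3(n)=3n/2+\sqrt n/2+O(1)$.

## 1 Introduction

A sequence of transpositions of $[n]=\{1,\dots,n\}$ is a *$t$-reachability network* if, for all distinct $x_1,\dots,x_t\in[n]$, the product of some subsequence sends $j$ to $x_j$ for each $j\le t$. We write $R_t(n)$ for the least length of such a network. All logarithms are to base 2.

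The case $t=n$ is that of permutation networks. These exist with length at most $n\log n+O(n)$ by work of Waksman [14] (see [3] for general $n$), and counting shows that this is asymptotically optimal. At the other extreme, $R_1(n)=n-1$.

The main theorem of Groenland, Johnston, Radcliffe and Scott [10] is that $R_2(n)=\lceil3n/2\rceil-2$. Janzer, Johnson and Leader [11] gave a second proof, using a potential function. It is also shown in [10] that $R_t(n)\le(2+o(1))n$ for every fixed $t$, and Problem 1 there asks for $R_t(n)$ in general.

Our main result answers this asymptotically for nearly the whole range of $t$. Put
$$c_t=2-2^{-\lfloor t/2\rfloor}.$$

**Theorem 1.** *Let $t=t(n)\le n$ and let $n\to\infty$.*

*(a) If $t\le\frac16\log n$, then $R_t(n)=(c_t+o(1))n$.*

*(b) If $t/\log n\to\infty$ and $t\log t=o(n)$, then $R_t(n)=(5/2+o(1))n$.*

*(c) If $t\log t\ge2n$, then $R_t(n)=(1+o(1))(2n+t\log t)$.*

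Thus the coefficient 2 from [10] suffices only until $t$ has logarithmic order. The coefficient then rises to $5/2$ and stays there until $t$ has order $n/\log n$.

For fixed $t$ we prove much more precise bounds, whose form depends on the parity of $t$.

**Theorem 2.** *For $2\le t\le n$ we have $R_t(n)\ge c_tn-t$. If $t$ is even, then also $R_t(n)\le c_tn+32^t$.*

When $t=2$, the lower bound rounds up to the exact value found in [10].

**Theorem 3.** *Let $t\ge3$ be fixed and odd, and put $\ell=\lfloor t/3\rfloor$. As $n\to\infty$,*
$$\Omega_t\big(n^{\ell/(\ell+1)}\big)\le R_t(n)-c_tn\le O_t\big(n^{2\ell/(2\ell+1)}\big).$$
*The lower bound has the correct order for $t\in\{3,5,7,9,11,15,17\}$, and for all odd $t\geq 3$ if Erdős's girth conjecture holds. Moreover, $R_3(n)=3n/2+\sqrt n/2+O(1)$.*

Section 2 translates the problem into one about disjoint paths. Sections 3 and 4 prove the lower and upper bounds in Theorem 1(b) and (c). Section 5 proves Theorems 2 and 3, which imply Theorem 1(a). Section 6 lists what remains open.

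## 2 Circuits

We read networks backwards throughout. So $t$ labelled counters start in arbitrary distinct positions, and counter $j$ must be brought to position $j$. A sequence *can* perform a task if some subsequence, chosen with knowledge of the starting positions, performs it.

A *circuit* is an acyclic directed multigraph whose edges are called *wires*. Each vertex is a *source*, *sink*, *switch* or *merger*, with (in-degree, out-degree) equal to $(0,1)$, $(1,0)$, $(2,2)$ or $(2,1)$ respectively.

A circuit is a *$t$-concentrator* if every set of at most $t$ sources can be joined to sinks by wire-disjoint directed paths. It is a *$t$-connector* if it has exactly $t$ sinks and any $t$ sources can be joined to them in any prescribed order. Counting wires shows that a circuit with $n$ sources and $t$ sinks has $n-t$ mergers.

**Lemma 4.** *$R_t(n)=n-t+r$, where $r$ is the least number of switches in a $t$-connector with $n$ sources.*

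*Proof.* Given a network, call a position *live* at a given moment if the remaining transpositions can take it into $[t]$. All positions are live at the start, and only $[t]$ at the end. Ignore a transposition if neither of its positions is live after it. Otherwise both are live before it, and we draw a switch or a merger according as two or one are live after it. Wires represent the live positions between transpositions. The counters trace wire-disjoint paths, so this is a $t$-connector.

Conversely, label the source wires of a connector with distinct positions, and take the switches and mergers in topological order. At a vertex whose inputs are labelled $x,y$, write down $(x,y)$ and label the outputs $x,y$, or just $x$. Counters can follow any family of wire-disjoint paths. Finally, rename the positions so that the sink wires are labelled $1,\dots,t$. ∎

Let $H$ be a set of vertices containing no sink. Write $I(H)$ and $S(H)$ for its numbers of sources and switches, and $\operatorname{out}(H)$ for the number of wires leaving it. Connectivity and cycles always refer to the underlying undirected multigraph, and $\beta(H)$ is the dimension of the cycle space of the subgraph induced on $H$. If $H$ is connected, it spans $|H|-1+\beta(H)$ wires. Its out-degrees sum to $|H|+S(H)$, so
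$$\operatorname{out}(H)=S(H)+1-\beta(H).\tag{1}$$
Call a connected set $H$ an *obstruction* if $\operatorname{out}(H)<I(H)\le t$, or equivalently if
$$I(H)\le t\quad\text{and}\quad\beta(H)+I(H)-S(H)\ge2.$$

**Lemma 5.** *A circuit is a $t$-concentrator if and only if it has no obstruction.*

*Proof.* The sources of an obstruction cannot be joined disjointly to sinks. Conversely, if a set $X$ of at most $t$ sources cannot be so joined, Menger's theorem gives a sink-free set $H$ with $\operatorname{out}(H)<|X\cap H|$. Remove from $H$ the sources outside $X$. Some component of what remains is an obstruction. ∎

## 3 Lower bounds for large $t$

For the first bound we pair almost every source with a nearby switch. The unpaired switches must then break almost all the cycles of the circuit.

**Proposition 6.** *For $2\le t\le n$,*
$$R_t(n)\ge\frac{5n}2-\frac{3t}2-\frac{80\,n\log n}{t}.$$

*Proof.* Put $K=t/(40\log n)$. We may assume $K\ge1$, since otherwise the bound is less than $n-t$. Take a $t$-connector with $n$ sources and $r$ switches.

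We maintain disjoint connected sink-free sets, called *pieces*, which cover all sources and mergers. Each piece $B$ is either

- *balanced*, with $S(B)=I(B)<K$, or
- *deficient*, with $S(B)+1=I(B)<2K$.

A switch in no piece is *free*. Initially each source and each merger is a piece by itself.

Suppose a deficient piece $B$ has $I(B)<K$. By (1), $\operatorname{out}(B)\le I(B)<t$. Every source has paths to all $t$ sinks, so $B$ has a neighbour $v\notin B$ which is not a sink. If $v$ is a free switch, add it to $B$, making $B$ balanced. If $v$ is in a balanced piece, unite the two pieces into a deficient one. It cannot be in a deficient piece, since the union would have $I-S=2$ and $I<3K\le t$, and so would be an obstruction.

Each step reduces the total number of pieces and free switches, so the process stops. There are then at most $n/K$ deficient pieces, and hence at most $r-n+n/K$ free switches.

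With the sinks deleted, the number of edges minus the number of vertices is $r-t$. Deleting a free switch lowers this difference by at most 3. Delete all free switches and contract a spanning tree of each piece, keeping loops and parallel edges. The resulting multigraph $F$ has fewer than $2n$ vertices, and
$$e(F)-|V(F)|\ge3n-2r-t-3n/K.\tag{2}$$

We claim that $e(F)-|V(F)|\le n/K$. Suppose not. Give each vertex of $F$ weight equal to the number of sources in its piece. The total weight is $n$, so there is a minimal set $U\subseteq V(F)$ with
$$e(F[U])-|U|>\operatorname{weight}(U)/K.$$
By minimality, $F[U]$ is connected and has minimum degree at least 2. It is not a cycle, so it is a subdivision of a multigraph $F'$ of minimum degree at least 3. Deleting the interior of a subdivided edge lowers the left side by 1. Minimality therefore shows that each such interior has weight less than $K$.

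Let $B_j$ be the ball of radius $j$ about a fixed vertex of $F'$. If $j\ge1$ and $B_j$ spans at most $|B_j|$ edges, summing degrees gives
$$2|B_j|\ge3|B_{j-1}|+|B_j\setminus B_{j-1}|,$$
so $|B_j|\ge2|B_{j-1}|$. Hence, for some $j\le\log n+2$, the ball $B_j$ spans two edges outside a breadth-first tree. These edges and the tree paths from their ends to the centre form a connected subgraph with two independent cycles. It has at most $4j+1$ vertices and $4j+2$ edges, so its subdivision in $F$ has weight at most
$$(4j+1)2K+(4j+2)K\le(12\log n+28)K\le t.$$
The union $H$ of the corresponding pieces is connected, with $\beta(H)\ge2$ and $S(H)\le I(H)\le t$. It is an obstruction, and this contradiction proves the claim.

Now (2) gives $r\ge3n/2-t/2-2n/K$, and Lemma 4 finishes the proof. ∎

For the second bound we show that nearly $n$ switches are spent before the counters can begin to be permuted.

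**Proposition 7.** *For $4\le t\le n$,*
$$R_t(n)\ge2n+t\log t-O(n/\log t+t\log\log t).$$

*Proof.* Put $K=\lfloor\log t\rfloor\le t/2$. Process the switches and mergers of a $t$-connector in topological order, regarding the sources as already processed. A wire is *current* if its tail is processed and its head is not. Every directed path from a source to a sink uses exactly one current wire.

A *cluster* is a non-empty set $X$ of at most $K$ sources, together with $|X|$ current wires which meet every directed path from $X$ to a sink. We maintain a family of disjoint clusters, starting with the single sources and their wires.

The two inputs of a merger cannot both belong to clusters. Otherwise some set of at most $2K\le t$ sources would be separated from the sinks by fewer wires than it has members. If one input belongs to a cluster, replace it by the output.

At a switch, suppose both inputs belong to clusters, possibly the same one, whose union has at most $K$ sources. Then we take this union and replace the inputs by the outputs. In every other case we discard the clusters containing an input.

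The quantity $\Psi=\sum_X(1-|X|/K)$ starts at $n-n/K$ and is unchanged at mergers. It falls by at most 1 at a switch, because two clusters are discarded together only if their total size exceeds $K$. No cluster survives to the end, since every source has paths to all $t>K$ sinks.

Stop at the first moment when there are at most $t+1$ clusters. There are then at least $t$, and at least $n-n/K-t-1$ switches have been processed. Fix $t$ sources lying in clusters. Their paths have at most $K^t$ choices of current wires. These choices, and one bit for each unprocessed switch, determine the bijection to the sinks. So at least $\log(t!/K^t)$ switches are unprocessed. By Lemma 4,
$$R_t(n)\ge2n-n/K-2t-1+\log t!-t\log K,$$
as required. ∎

These propositions give the lower bounds in Theorem 1(b) and (c).

## 4 Upper bounds for large $t$

We first need to move an unordered set of counters at linear cost. The following lemma adapts the expander methods of Pinsker [12] and Pippenger [13], which are also used for tight compaction [1]. We give a proof because no extra positions are available.

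**Lemma 8.** *For any $P\subseteq W$ there is a sequence of $O(|W|)$ transpositions of $W$ which can map any $|P|$-element subset of $W$ onto $P$.*

*Proof.* Put $m=|W|$ and $a=1000$. We use two random graphs, for $m\ge a$.

First join each of $m$ left vertices to three random choices among $q=\lceil m/8\rceil$ right vertices. The probability that Hall's condition fails for some set of at most $m/a$ left vertices is at most
$$\sum_{1\le j\le m/a}\binom mj\binom qj(j/q)^{3j}\le\sum_{j\ge1}(64e^2/a)^j<1.$$
So there is such a graph $G_1$ in which all these sets can be matched.

Second, there is a graph $G_2$ on $W$ with $O(m)$ edges in which any two disjoint sets of size at least $m/a^2$ are adjacent. Indeed, $Cm$ random edges fail with probability at most $4^m(1-a^{-4})^{Cm}$, which is less than 1 for a large constant $C$.

We claim that $8m$ transpositions can move any set of at most $m/a$ counters into a fixed set of $\lceil m/8\rceil$ positions. By symmetry this set may be prescribed. There is nothing to do if $m<a$. Otherwise match a set $A$ of $\lfloor m/2\rfloor$ positions into its complement, and move each counter in $A$ to its partner if the partner is empty. At most $\lfloor m/(2a)\rfloor\le|A|/a$ counters remain in $A$. Applying induction to $A$ empties a fixed set $Q\subseteq A$ of size $\lceil m/8\rceil$. The edges of $G_1$, used as transpositions between $W\setminus Q$ and $Q$, can now move all counters into $Q$. The length is at most $m/2+4m+3m$, proving the claim.

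We prove the lemma by induction, using a permutation network if $m<a$. By taking complements, assume $|P|\le m/2$. If $|P|\le m/a$, move the counters into a set of size $\lceil m/8\rceil$ containing $P$, and apply induction there.

Otherwise run through the edges of $G_2$, moving a counter from outside $P$ to an empty position of $P$ whenever possible. The remaining counters outside $P$ and empty positions in $P$ are equally numerous and non-adjacent. So there are fewer than $m/a^2$ of each. Apply the claim in $W\setminus P$ to move these counters into a fixed set $Q_1$, and in $P$ to move the empty positions into a fixed set $Q_2$. Since $|Q_1\cup Q_2|\le m/8+2$, induction applied to $Q_2\subseteq Q_1\cup Q_2$ gives total length $O(m)$. ∎

We call this operation *gathering*. By padding with empty positions, it also moves fewer than $|P|$ counters into $P$. Gathering into $[t]$ and then using a permutation network gives
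$$R_t(n)\le t\log t+O(n).\tag{3}$$

Like the construction in [10], the next lemma combines a random graph with Hall's theorem. Allowing two elements per block lets it handle sets of linear size.

**Lemma 9.** *For all positive integers $K,\Delta$ there is $\delta>0$ with the following property. For every multiple $N$ of $\Delta$, there are $K$ partitions of $[N]$ into blocks of size $\Delta$ such that, whenever $L\subseteq[N]$ and $|L|\le\delta N$, each element of $L$ can be deleted from one of its $K$ blocks so that every block retains at most two elements of $L$.*

*Proof.* Choose the partitions independently and uniformly, with labelled blocks. It suffices to assign $|B\cap L|-2$ elements of $B\cap L$ to each block $B$ with $|B\cap L|\ge3$, using no element twice.

If this is impossible, Hall's theorem gives $y\ge1$ such blocks, having $d$ incidences with $u$ elements of $L$, where $u<d-2y$. Here $y/K\le u\le d\le\Delta y$ and $u\le\delta N$. For small $\delta$, the expected number of such configurations with given $y,u,d$ is at most
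$$\binom{KN}y\binom Nu2^{Ku}y^d\Big(\frac{2\Delta}N\Big)^d\le C^y\Big(\frac yN\Big)^{d-u-y}\le(CK\delta)^y,$$
where $C=C(K,\Delta)$. There are at most $(\Delta y)^2$ choices of $(u,d)$ for each $y$. So the total is less than 1 if $\delta$ is small enough. ∎

**Proposition 10.** *If $t=o(n)$, then $R_t(n)\le5n/2+t\log t+o(n)$.*

*Proof.* Fix a large integer $D$, and put $k=2^D$ and $\Delta=Dk$. Constants in $O(\cdot)$ are independent of $D$ unless indicated, and $o(\cdot)$ refers to $n\to\infty$ with $D$ fixed.

Reserve $O_D(t)$ positions as workspace, including the *pool* $[t]$. Arrange all but $O_D(1)$ of the others in $N$ *lines*, where $\Delta\mid N$. Each line has $k+2$ positions, numbered $1,\dots,k+2$. The positions with a given number form a *class*. Use Lemma 9, with $K=k+2$, to split each class into blocks of size $\Delta$. The network is as follows.

1. Gather into the pool all counters which are not in the first $k$ positions of a line. This costs $O(n/k)+o(n)$.
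2. In each line perform the *sweep* $(k+2,1),(k+2,2),\dots,(k+2,k+1)$. This costs at most $n$ in all.
3. Take the classes in turn. On each block use the 2-reachability network of [10], which can move any two counters to two fixed *exits* in the block. This costs at most $3n/2$ in all.
4. After each class, gather the counters at its exits into the pool. This costs $O(n/\Delta)+o(n)$ in all.
5. Apply a permutation network to the pool, at cost $t\log t+O(t)$.

At most $t\le\delta N$ lines hold counters. Lemma 9 gives one *forbidden* position in each of them, such that every block holds at most two counters provided the forbidden positions are empty. The sweep can arrange this: position $k+2$ picks up any counter in the forbidden position and carries it to position $k+1$. So the network works. Its length is at most $5n/2+t\log t+O(n/k)+o(n)$, and $D$ is arbitrary. ∎

Most blocks in Step 3 hold no counter. We now use their transpositions to permute counters which have already reached the pool. This saves about $n/2$ transpositions in Step 5.

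**Proposition 11.** *If $2n\le t\log t=O(n)$, then $R_t(n)\le2n+t\log t+o(n)$.*

*Proof.* We modify the preceding network. Constants may now depend on the bound for $(t\log t)/n$.

*Early arrivals.* For $0\le i\le D$, let $E_i$ consist of $k+1$, $k+2$ and the multiples of $2^i$ in $[k]$. Order the classes so that every $E_i$ is an initial segment. We show that the sweeps can leave the forbidden positions empty and also ensure that, for every $c$,
$$\text{the pool and the first $c$ classes hold at least }\frac{(c-2)t}{4k}\text{ counters.}\tag{4}$$

Consider a line with $j$ counters and forbidden position $f$. Regard its sweep as a unit-capacity flow network whose sinks are the final positions. Cut the line after each element of $E_i\setminus\{f\}$. The resulting intervals have length at most $2^{i+1}$, and the sweep can carry one counter from each occupied interval to the end of that interval. So there is a flow of value at least $j/2^{i+1}$ from the counters to $E_i\setminus\{f\}$. As before, there is a flow of value $j$ to $E_0\setminus\{f\}$.

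Take a maximum integral flow to $E_D\setminus\{f\}$, and augment it to a maximum flow for $i=D-1,\dots,0$ in turn. Augmenting never vacates a sink. Thus a single routing of all $j$ counters avoids $f$ and puts at least $j/2^{i+1}$ of them in $E_i$, for every $i$. For $3\le c\le k+2$, the least $i$ with $|E_i|=k/2^i+2\le c$ satisfies $2^{-i-1}\ge(c-2)/(4k)$. Summing over lines proves (4).

*Boxes.* A *butterfly* on a row of $k$ workspace positions, identified with $\{0,1\}^D$, lists the $\Delta/2$ edges of the cube in directions $1,\dots,D$ in turn. Given a block, insert two transpositions $(x,u),(y,v)$ before each butterfly transposition $(u,v)$, using every position of the block exactly once as $x$ or $y$. Then append the $2k$ transpositions between the row and the two exits. Call the result a *box*. Its length is $3\Delta/2+2k$.

If the row is empty, the box can move any set of at most two counters in the block to the exits. Indeed, two counters loaded before the same butterfly transposition do not collide. Otherwise the first, loaded before $(u,v)$, can wait at whichever of $u,v$ is not needed for loading the second. We use boxes in place of the networks of Step 3. Call a box *busy* if its block holds a counter. A box which is not busy is free to act as a butterfly.

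*Layers.* Choose $b=k^h$, with $h$ an integer, so that $t/(4k^2)<b\le t/(4k)$. Put $M=\lceil(1+1/D)b/k\rceil$. Group the boxes of each class into *layers* of $M$ boxes, which act on the $M$ rows of a fixed $M\times k$ array of workspace. Fewer than $M$ boxes per class are left over, and these are run with the array empty. A layer is *good* if at least $b/k$ of its boxes are not busy. At most $t$ boxes are busy, so at most $tkD/b\le4k^3D$ layers are not good.

Suppose a *batch* of $b$ counters fills a workspace set $B$, identified with $\{0,1\}^{Dh}$. We surround a layer with the following transpositions.

- Before it, match $B$ with the first $b/k$ rows of the array, with the first $D$ coordinates giving the column. Then put the same reversed gathering sequence in every column. Using the same subsequence in each column moves these rows intact onto any chosen $b/k$ rows.
- After it, put the reverse of these transpositions, to return the rows to $B$.
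- Finally, add two sequences on $B$, each of length less than $b$. The first rotates the coordinates by $D$ places and the second reverses their order. Either may be skipped.

This adds $O(k)$ transpositions per box. A good layer can now apply butterflies in the first $D$ directions of $B$, while its busy boxes work on empty rows. Any layer can instead leave the batch untouched in $B$.

By Beneš's theorem [4], listing the edges of $\{0,1\}^{Dh}$ in directions $1,\dots,Dh,Dh,\dots,1$ gives a permutation network. We can simulate it with $2h$ good layers, rotating after each and reversing after the $h$th and the last. So any $2h+4k^3D$ consecutive layers can permute a batch arbitrarily. Call such a run of layers a *stage*. The number of block positions in a stage is
$$(2h+4k^3D)M\Delta=(2+o(1))(1+1/D)\,b\log t.\tag{5}$$
For large $n$ this is at least $2b\log t\ge4bn/t\ge4bkN/t$.

*The schedule.* Starting after the fourth class, split the layers into as many stages as possible, say $s$. Just before stage $q$, gather $b$ counters from the pool into a new workspace set $B_q$, to be the batch for that stage.

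There are enough counters for this. If $c$ classes are complete when stage $q$ begins, then the earlier stages lie in classes $5,\dots,c+1$. Hence $(c-3)N\ge(q-1)4bkN/t$. By (4), at least $(q-1)b+t/(4k)\ge qb$ counters have reached the pool. In particular, $sb\le t$ and $s=O_D(1)$.

After the last class, gather the remaining $t-sb$ counters into a new set $B_0$, and apply a permutation network to it. The pool is now empty. Deliver each of $B_0,\dots,B_s$ to its destinations as follows. Move it into an empty workspace copy of $[t]$, use a reversed gathering sequence to place it on the copy of its destination set, and use a matching to move it to $[t]$. The resulting bijection from $B_q$ to its destination set can be chosen to depend only on that set. We may therefore choose the earlier permutation of $B_q$ so that every counter arrives correctly. Forming and delivering the batches costs $O_D(t)=o(n)$.

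*The length.* The stages omit four classes, $o(n)$ positions in left-over boxes, and less than one further stage. So they contain $n-O(n/k)-o(n)$ block positions, and (5) gives
$$sb\log t\ge n/2-O(n/D)-o(n).$$
There are at most $n/\Delta$ boxes, so the total length is at most
$$5n/2+(t-sb)\log t+O(n/D)+o(n)\le2n+t\log t+O(n/D)+o(n).$$
Since $D$ is arbitrary, the result follows. ∎

Proposition 10 completes the proof of Theorem 1(b). For (c), pass to a subsequence on which $(t\log t)/n$ is bounded or tends to infinity, and use Proposition 11 or (3) respectively.

## 5 Sharper bounds for fixed $t$

Throughout this section, $t\ge2$ and $w=\lfloor t/2\rfloor$.

*Proof of the lower bounds in Theorems 2 and 3.* Take an optimal $t$-connector, with $r$ switches. Give each source wire *weight* 1. Give the outputs of a switch the sum of its input weights, and the output of a merger the smaller of its input weights.

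For each wire $e$ there is a set $X(e)$ of sources, of size at most the weight of $e$, with the following property: every wire-disjoint family of source-to-sink paths which serves all of $X(e)$ uses $e$. This follows by induction, taking the union of the two sets at a switch and the set of a lightest input at a merger. There are two consequences.

- The input weights of a merger sum to more than $t$, since its inputs cannot both be used.
- Every sink wire has weight at least $t$, since fewer than $t$ sources can be routed to avoid a given sink.

Give a wire of weight $j$ the potential $\phi(j)=\max\{2^{1-j}-2^{-w},0\}$, which vanishes for $j>w$. Sink wires have potential zero. So does the heavier input of a merger, and hence mergers conserve potential.

A switch with input weights $i\le j$ has *type* $(i,j)$, and lowers the potential by $\phi(i)+\phi(j)-2\phi(i+j)$. This equals 1 for type $(1,j)$ with $j\le w$. Call all other switches *loose*, and let $p$ be their number. A loose switch lowers the potential by at most $\max\{\phi(1),2\phi(2)\}=1-2^{-w}$. The total fall is $n(1-2^{-w})$, so Lemma 4 gives
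$$R_t(n)\ge c_tn-t+2^{-w}p.\tag{6}$$
This proves the lower bound in Theorem 2.

Now let $t=2w+1$, and let $s_j$ count the switches of type $(1,j)$. Follow a wire of weight at most $w+1$ forwards through mergers. By the two consequences above, its weight is unchanged and the trail ends at a switch. Two trails of weight at most $w$ cannot merge. Applying this to the outputs of switches of type $(1,j)$ gives $2s_j\le s_{j+1}+2p$ for $j<w$. Since $n/2\le r=p+\sum_{j\le w}s_j$, we obtain $n=O_t(s_w+p)$.

The two trails leaving a switch of type $(1,w)$ end at inputs of loose switches. Join these two inputs by an edge. This defines a multigraph $\Gamma$ with $s_w$ edges and at most $2p$ vertices.

Trace an input of weight 1 of such a switch back through mergers to a source. Different switches give different sources, and every directed path from this source to a sink uses an end of the corresponding edge. So any $i\le t$ edges of $\Gamma$ cover at least $i$ vertices.

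This is the condition for a combinatorial batch code, and we finish as in Bujtás and Tuza [6]. Edge multiplicities in $\Gamma$ are at most 2, and no two vertices are joined by three internally disjoint paths of length $\ell$. Faudree and Simonovits [9] showed that a graph on $m$ vertices with no such three paths has $O_\ell(m^{1+1/\ell})$ edges; this is trivial for $\ell=1$. Thus $n=O_t(p^{1+1/\ell})$, and (6) gives the lower bound in Theorem 3.

For $t=3$, let $m$ count the switch inputs of weight at least 2. Exactly $n$ switch inputs have weight 1, so $2r=n+m$ and $n\le2s_1+m$. Each edge of $\Gamma$ now carries two sources, so $\Gamma$ is simple and $s_1\le\binom m2$. Hence $n\le m^2$, and $R_3(n)\ge3n/2+\sqrt n/2-3$. ∎

For the upper bounds it is enough to build concentrators with few sinks. Moving counters one at a time shows that $R_t(m)\le tm$. So, given a $t$-concentrator with $n$ sources, $r$ switches and $m$ sinks, we can attach a connector to its sinks and obtain
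$$R_t(n)\le n+r+tm.\tag{7}$$
Call a switch a *root* if both its inputs come directly from sources.

**Lemma 12.** *Suppose every source of a circuit is adjacent to a switch, and every switch to a source. If the circuit is not a $t$-concentrator, then some connected sink-free set $H$ satisfies one of the following:*

*(i) $\beta(H)\ge2$ and $S(H)\le t$;*

*(ii) $H$ contains a cycle and a root, and $S(H)\le t-1$;*

*(iii) $H$ contains two roots, and $S(H)\le t-2$.*

*Proof.* Take an obstruction and add all sources adjacent to its switches. The resulting set has $\operatorname{out}(H)<\min\{t,I(H)\}$, and each of its switches is adjacent to one of its sources. Let $H$ be minimal with these two properties. Then $H$ is connected.

Suppose $I(H)>t$, and let $v$ be the first non-source of $H$ in topological order. If $v$ has two sources in $H$, delete one of them. Otherwise delete $v$, together with its source in $H$ if it has one. This does not increase $\operatorname{out}(H)$ and preserves both properties, a contradiction.

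Thus $H$ is an obstruction. We have $I(H)=S(H)+\rho$, where $\rho$ counts the roots with both sources in $H$. So $\beta(H)+\rho\ge2$ and $S(H)+\rho\le t$, which gives the three cases. ∎

*Proof of the upper bounds in Theorems 2 and 3.* Put $k=2^w$. A *gadget* is a complete binary tree of $k-1$ switches, with a root at height $w$ and leaves at height 1. Each non-root switch receives one wire from its parent and one from a source. A gadget has $k$ sources, and its leaves have $k$ outputs.

We join $\lfloor n/k\rfloor$ gadgets using only mergers, and send the remaining sources directly to sinks. If the joined gadgets form a $t$-concentrator with $m$ sinks, then (7) gives
$$R_t(n)\le c_tn+t(m+k).\tag{8}$$

*Even $t$.* The case $t=2$ is in [10], so let $t\ge4$. Call a wire from a parent to a leaf a *socket*, and allow up to two further wires to be merged into each socket. A gadget then has room for $k$ wires.

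Start with $g=9^t+1$ gadgets (or all of them, if there are fewer), with their outputs going to sinks. Add the others one at a time, merging their outputs into sockets of earlier gadgets. The circuit stays acyclic. After each addition there is room for $gk$ wires, so at least $(g-1)k/2\ge2\cdot9^t$ sockets are always available.

We choose sockets greedily, in the manner of Erdős and Sachs [8]. View each socket, with its mergers, as a single vertex. The graph on switches and sockets has maximum degree at most 4, so a ball of radius $2t$ has fewer than $2\cdot9^t$ vertices. We can therefore join each new output to a socket at distance more than $2t$ from its leaf. No two sockets are adjacent, so every cycle contains more than $t$ switches. This excludes (i) and (ii).

A path between two roots contains switches at heights $2,\dots,w$ in both their gadgets. It also contains a leaf, since every wire between gadgets starts at a leaf. So it has at least $2w-1=t-1$ switches, which excludes (iii). As $t(g+1)k\le32^t$, Theorem 2 follows from (8).

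*Odd $t$.* Number the outputs of a gadget $1,\dots,k$, and call the two outputs of each switch *left* and *right*. Label each switch with the gadget output reached from it along left wires. The $k-1$ right wires then join pairs of labels, and these pairs form a tree $T$ on $[k]$.

Let $G$ be a graph with $m$ vertices, at least $n+km$ edges, and girth at least $2\ell+2$. Any graph with $m$ vertices and $km$ edges has a subgraph of minimum degree at least $k$, and so contains $T$. We may therefore give the gadgets edge-disjoint copies of $T$ in $G$.

A *hub* is a tree of mergers joining some wires into one. Send output $i$ of each gadget into a hub indexed by $(v,i)$, where $v$ is the image of $i$ in that gadget's copy of $T$. Each hub in use leads to a sink, so there are at most $km$ sinks.

Map each switch to the image of its label in $G$, and each hub $(v,i)$ to $v$. Left wires and wires inside hubs have both ends at the same vertex of $G$. They form a forest, because the circuit is acyclic and at most one of them leaves each vertex. Right wires map to distinct edges of $G$. Hence the cycle space of any set $H$ maps injectively and linearly into that of a subgraph of $G$ with at most $S(H)$ edges. In particular, every cycle contains at least $2\ell+2$ switches.

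If $\beta(H)\ge2$, take two distinct non-zero elements of the image, together with their sum. Each has at least $2\ell+2$ edges, and no edge is in all three. So $S(H)\ge3\ell+3\ge t+1$, which excludes (i). The same count appears in [2]. A path between two roots has at least $2w=t-1$ switches, which excludes (iii).

For (ii), suppose $H$ contains a root and a cycle with $z$ switches. Let $h$ be the greatest height of a switch on the cycle. From such a switch, the cycle descends on both sides to hubs $(v,i)$ and $(v',i')$, using $2h-1$ switches. Project all gadgets onto one, sending each hub to the output given by its second index. The rest of the cycle becomes a walk from output $i$ to output $i'$, so it also has at least $2h-1$ switches. Thus $h\le(z+2)/4$.

A path from the root to the cycle contains further switches at heights $h+1,\dots,w$. Since $3z\ge6\ell+6\ge2t+2$, we get
$$S(H)\ge z+w-h\ge w+\frac{3z-2}4\ge w+\frac t2>t-1.$$
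This excludes (ii), and so $R_t(n)\le c_tn+O_t(m)$.

The standard deletion argument gives graphs of girth at least $2\ell+2$ with $\Omega_\ell(m^{1+1/(2\ell)})$ edges. So we may take $m=O_t(n^{2\ell/(2\ell+1)})$. Erdős's girth conjecture [7] asserts that $\Omega_\ell(m^{1+1/\ell})$ edges are possible, which allows $m=O_t(n^{\ell/(\ell+1)})$. This is known for $\ell=1,2,3,5$, from complete bipartite graphs, projective planes and Benson's graphs [5]. These cases give the listed values of $t$.

*The case $t=3$.* For large $n$, choose $m\equiv n\pmod2$ with $\sqrt n+3\le m<\sqrt n+5$. Take hubs $h_1,\dots,h_{m+3}$, the last three leading to sinks. For each $i\le m$, add a switch with inputs from $h_i$ and a source, and outputs into $h_{i+1}$ and $h_{i+3}$.

Choose $(n-m)/2\le\binom{m-3}2$ distinct pairs $\{i,j\}\subseteq[m]$ with $|i-j|\ge4$, at least one containing 1. For each pair add a root with outputs into $h_i$ and $h_j$. There are $n$ sources and $(n+m)/2$ switches.

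No two switches share two hubs. So every cycle has at least three switches, and a set with three switches has $\beta\le1$. By Lemma 12 the circuit is a 3-concentrator, and (7) gives $R_3(n)\le3n/2+\sqrt n/2+O(1)$. ∎

*Proof of Theorem 1(a).* By passing to subsequences, assume that $t$ is fixed or tends to infinity. The first case follows from Theorems 2 and 3 and $R_1(n)=n-1$. In the second, Theorem 2 and the inequality $R_t(n)\le R_{t+1}(n)$ give
$$c_tn-t\le R_t(n)\le2n+32^{t+1}\le2n+32n^{5/6},$$
and $c_t\to2$. ∎

## 6 Open problems

Theorem 1 leaves two windows open. In the first, our bounds locate the transition from $2n$ to $5n/2$ only up to a constant factor in $t$.

**Problem 1.** Determine $R_t(n)$ asymptotically when $t\sim\lambda\log n$, for fixed $\lambda>1/6$.

In the second window, $t\log t\sim\lambda n$ with $0<\lambda<2$. Here Propositions 6, 7 and 10 give
$$\max\{5/2,\,2+\lambda\}-o(1)\le R_t(n)/n\le5/2+\lambda+o(1).$$
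These bounds differ by a factor of at most $6/5+o(1)$.

**Problem 2.** Determine $R_t(n)$ asymptotically in this window.

The first odd value for which the order of $R_t(n)-c_tn$ is not settled above is $t=13$.

## References

[1] G. Asharov, I. Komargodski, W.-K. Lin, E. Peserico and E. Shi. Oblivious parallel tight compaction. *Conference on Information-Theoretic Cryptography*, 2020.

[2] N. Balachandran and S. Bhattacharya. On an extremal hypergraph problem related to combinatorial batch codes. arXiv:1206.1996.

[3] B. Beauquier and E. Darrot. On arbitrary size Waksman networks and their vulnerability. *Parallel Processing Letters* 12, 2002.

[4] V. E. Beneš. *Mathematical Theory of Connecting Networks and Telephone Traffic*. Academic Press, 1965.

[5] C. T. Benson. Minimal regular graphs of girths eight and twelve. *Canadian Journal of Mathematics* 18, 1966.

[6] Cs. Bujtás and Zs. Tuza. Turán numbers and batch codes. *Discrete Applied Mathematics* 186, 2015.

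[7] P. Erdős. Extremal problems in graph theory. In *Theory of Graphs and its Applications (Smolenice, 1963)*, 1964.

[8] P. Erdős and H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg* 12, 1963.

[9] R. J. Faudree and M. Simonovits. On a class of degenerate extremal graph problems. *Combinatorica* 3, 1983.

[10] C. Groenland, T. Johnston, J. Radcliffe and A. Scott. Short reachability networks. *Discrete Mathematics and Theoretical Computer Science* 27:3, 2025. arXiv:2208.06630.

[11] B. Janzer, J. R. Johnson and I. Leader. Partial shuffles by lazy swaps. arXiv:2210.13286.

[12] M. S. Pinsker. On the complexity of a concentrator. *7th International Teletraffic Congress*, 1973.

[13] N. Pippenger. Self-routing superconcentrators. *Journal of Computer and System Sciences* 52, 1996.

[14] A. Waksman. A permutation network. *Journal of the ACM* 15, 1968.
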